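\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{lem}[defin]{Lemma}
\newtheorem{thm}[defin]{Theorem}
\newtheorem{cor}[defin]{Corollary}
\newtheorem{hypothesis}[defin]{Hypothesis}
\newtheorem{remark}[defin]{Remark}
\newtheorem{fact}[defin]{Fact}

\newcommand{\K}{\mathbf{K}}
\newcommand{\sea}{\mathfrak{C}}
\newcommand{\lea}{\le_{\K}}
\newcommand{\rest}{\upharpoonright}
\newcommand{\seq}[1]{\langle #1 \rangle}
\newcommand{\cf}[1]{\operatorname{cf}(#1)}
\newcommand{\LS}{\operatorname{LS}}
\newcommand{\gtp}{\operatorname{gtp}}
\newcommand{\gS}{\operatorname{gS}}
\newcommand{\uchi}{\underline{\chi}}
\newcommand{\ukappa}{\underline{\kappa}}
\newcommand{\bb}{\bar{b}}
\newcommand{\bd}{\bar{d}}

\title[The stability spectrum without averages]{The stability spectrum of tame abstract elementary classes, without averages}
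\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Vasey's stability spectrum theorem for tame abstract elementary classes with a monster model: under the singular cardinal hypothesis, a large cardinal is a stability cardinal exactly when splitting has local character along universal chains of its cofinality. The proof also gives the ZFC forms of the theorem, the equivalence of superstability with stability on a tail, and the saturation spectrum theorem.

The original argument depends on the theory of averages and on a theorem about unions of saturated models. We replace both by one lemma, which obtains the order property by embedding a limit model into the successive steps of its own chain.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Motivation and history}

The large stability cardinals of a first-order theory are determined by the local character of forking. For tame abstract elementary classes (AECs) with a monster model, sufficient conditions for stability in a given cardinal were found by Grossberg and VanDieren \cite{gv06}, by Baldwin, Kueker and VanDieren \cite{bkv06}, and by Vasey \cite{vas16a}. Necessary conditions are harder. A type over the union of a chain might split only on sets that are unbounded in the chain, and then the usual tree of contradictory types is not available. Even the implication from stability on a tail to superstability was left open in the first version of \cite{gv17}.

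Vasey \cite{vas18} proved the missing direction by passing through a saturated model of the given cardinality. That model comes from a theorem of Boney and Vasey on unions of chains of saturated models \cite[5.15, 5.16]{bv17}, and most of the work lies there. One expands the class by its Galois Morleyization \cite{vas16b}, applies and extends Shelah's theory of convergent sequences and averages inside a model \cite[V.A]{sh09}, proves a syntactic theorem on unions, and translates it back. The only other route we know of is due to Leung \cite{leu}, who derives superstability from stability at and below a cardinal of countable cofinality. He assumes in addition continuity of nonsplitting and stability in an interval of larger cardinals.

\subsection{Outline of the main results}

Let $\lambda(\K)$ be the first stability cardinal of $\K$. Let $\uchi(\K)$ be the class of regular $\delta$ such that, in some stability cardinal, splitting has local character along universal chains of length $\delta$. Let $\lambda'(\K)$ be the first stability cardinal that works for all these $\delta$, and put $H_1 := \beth_{(2^{\LS(\K)})^+}$. We prove the following theorem of Vasey \cite[4.14, 4.17, 4.22]{vas18}.

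\medskip\noindent
\textbf{Theorem \ref{main}.} Let $\K$ be a stable $\LS(\K)$-tame AEC with a monster model. There is $\chi_0 < H_1$ with the following property. Let $\mu \ge \lambda'(\K) + \chi_0^+$, and assume that $\K$ is stable in unboundedly many cardinals below $\mu$, or that $\nu^{\lambda(\K)} \le \mu$ for all $\nu < \mu$. Then
\[
\K \text{ is stable in } \mu \iff \cf{\mu} \in \uchi(\K).
\]
Under the singular cardinal hypothesis (SCH), this applies to every $\mu \ge \lambda'(\K) + \chi_0^+ + 2^{\lambda(\K)}$.
\medskip

We also recover the key result \cite[4.11]{vas18} behind it (Theorem \ref{equiv}), the characterization of superstability (Corollary \ref{tail}), and the saturation spectrum (Corollary \ref{sat-spec}).

The simplification is in Section \ref{key-sec}, where the saturated model is obtained directly. Take a universal chain $\seq{N_\alpha}$ of models of size $\mu$ whose union $N$ also has size $\mu$. Let $p$ be a type over $N$ that does not split over $N_0$, and let $a_\alpha \in N_{\alpha+1}$ realize $p \rest N_\alpha$. The whole of $N$ embeds into $N_{\alpha+1}$ over $N_\alpha$. If many $a_\alpha$ fail to realize $p$ over one small model $B$, then these elements and the images of $B$ witness the order property. Tameness and the pigeonhole principle do the rest. No syntactic types, averages, forking calculus or theorem on unions of saturated models are needed.

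The idea of finding a realization inside a long Morley sequence goes back to Harnik \cite{har75}. The closest earlier work is \cite[\S4]{bv17}. Our Lemma \ref{key-lem} does the job of the convergence of Morley sequences proved there, and the use of stability below $\mu$ in place of cardinal arithmetic also comes from that paper. VanDieren's preprint \cite{van15} is close as well: it places realizations of a nonsplitting type along a chain of length $\mu \cdot \delta$ to get the order property, as part of an argument with towers which it then adapts to unions of saturated models. Our contribution is the direct argument just described.

The passage from a saturated model to local character follows \cite{vas18}, and the stability transfers follow \cite{gv06, vas16a}. We prove these steps in full but do not claim them as new.

\subsection{Notes}

The only model-theoretic results used without proof are Facts \ref{univ-fact}, \ref{split-fact} and \ref{op-fact}. All three predate \cite{vas18} and also underlie the proof given there. No result of \cite{vas18}, \cite{bv17} or \cite{van15} is assumed. We do not revisit the parts of \cite{vas18} that assume continuity of splitting, or its question of whether SCH can be dropped.

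\section{Preliminaries}

The following is assumed throughout the paper. See \cite{bal09} for background.

\begin{hypothesis}
$\K$ is an $\LS(\K)$-tame AEC with a monster model $\sea$, and $\K$ is stable in some cardinal $\lambda \ge \LS(\K)$. The least such cardinal is denoted $\lambda(\K)$.
\end{hypothesis}

\subsection{Models, Galois types, and tameness}

A \emph{model} is a set-sized $M \lea \sea$ with $\|M\| \ge \LS(\K)$. By coherence, an inclusion between models is a $\lea$-inclusion. Embeddings are $\K$-embeddings, and they extend to automorphisms of $\sea$. To \emph{fix} a set means to fix it pointwise.

The type $\gtp(\bb/A)$ is the orbit of $\bb$ under the automorphisms of $\sea$ fixing $A$, and $\gS(M)$ is the set of types of single elements over $M$. Types extend to larger models, so $M \lea N$ implies $|\gS(M)| \le |\gS(N)|$. Tameness says that distinct members of $\gS(M)$ differ on some $B \lea M$ of size $\LS(\K)$.

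A cardinal $\mu \ge \LS(\K)$ is a \emph{stability cardinal} if $|\gS(M)| \le \mu$ for all $M \in \K_\mu$. The class is \emph{stable in unboundedly many cardinals below $\mu$} if $[\nu, \mu)$ contains a stability cardinal for every cardinal $\nu < \mu$. A model of size greater than $\LS(\K)$ is \emph{saturated} if it realizes all types over its submodels of smaller size.

\subsection{Universal chains}

A proper extension $N$ of $M$ is \emph{universal over $M$} if every extension of $M$ of size $\|M\|$ embeds into $N$ over $M$. In that case any subset of $\sea$ of size at most $\|M\|$ can be moved into $N$ by an automorphism fixing $M$. In particular, $N$ realizes every type over $M$. A \emph{universal chain} is a sequence $\seq{M_i : i < \delta}$ of limit length in which $M_j$ is universal over $M_i$ whenever $i < j$. It need not be continuous, and the sizes of its members may vary.

\begin{fact}[II.1.16 and II.1.14 in \cite{sh09}]\label{univ-fact} \
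\begin{enumerate}
\item If $\lambda$ is a stability cardinal, every $M \in \K_\lambda$ has an extension in $\K_\lambda$ that is universal over it.
\item If $N$ is saturated and $P \lea P'$ have size less than $\|N\|$, every embedding of $P$ into $N$ extends to an embedding of $P'$ into $N$.
\end{enumerate}
\end{fact}

\begin{remark}\label{univ-rmk}
Suppose that $N$ is universal over $M$, that $P \lea M$, and that $\|P\|$ is a stability cardinal. Then $N$ has a submodel of size $\|P\|$ that is universal over $P$: take such a model in $\sea$ and move it into $N$ over $M$.
\end{remark}

\subsection{Splitting and its locality cardinals}

\begin{defin}
Let $M \lea N$. A type $p \in \gS(N)$ \emph{splits over $M$} if there are a model $P$ with $M \lea P \lea N$ and an embedding $f : P \to N$ fixing $M$ such that $f(p \rest P) \neq p \rest f[P]$.
\end{defin}

By tameness there is then $B \lea P$ of size $\LS(\K)$ with $f(p \rest B) \neq p \rest f[B]$. We call $(P, f, B)$ a \emph{witness}. We may shrink $P$ to any submodel containing $M \cup B$, so splitting over $M$ agrees with the $\mu$-splitting of \cite{sh99, vas18} for every $\mu \ge \|M\|$. A type in $\gS(N)$ that does not split over $M$ does not split over any model between $M$ and $N$.

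\begin{fact}[3.3 in \cite{sh99}]\label{split-fact}
If $\lambda$ is a stability cardinal, $\|N\| \ge \lambda$ and $p \in \gS(N)$, then there is $M \lea N$ of size $\lambda$ over which $p$ does not split.
\end{fact}

\begin{defin}
A universal chain $\seq{M_i : i < \delta}$ \emph{has local character} if for every $p \in \gS(\bigcup_{i < \delta} M_i)$ there is $i < \delta$ such that $p$ does not split over $M_i$.

For a stability cardinal $\lambda$, let $\ukappa(\K_\lambda)$ be the class of regular $\delta$ such that all universal chains of length $\delta$ in $\K_\lambda$ have local character. Let $\uchi(\K)$ be the union of the classes $\ukappa(\K_\lambda)$ over all stability cardinals $\lambda$.
\end{defin}

\begin{remark}\label{long-rmk}
A universal chain whose length has cofinality greater than $\lambda(\K)$ has local character. Indeed, the model of size $\lambda(\K)$ given by Fact \ref{split-fact} lies in a member of the chain.

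In particular $\ukappa(\K_\lambda)$ contains all regular $\delta > \lambda$. It is therefore the class written $\ukappa(\K_\lambda, <_{\K}^{\mathrm{univ}})$ in \cite{vas18}, to which these $\delta$ belong vacuously.
\end{remark}

\subsection{The order property}

We say that $\K$ has the \emph{order property of length $\chi$} if there are tuples $\seq{\bd_i : i < \chi}$ in $\sea$, each of length $\LS(\K)$, such that
\[
\gtp(\bd_i \bd_j / \emptyset) \neq \gtp(\bd_l \bd_k / \emptyset) \quad \text{whenever } i < j < \chi \text{ and } k < l < \chi .
\]

\begin{fact}\label{op-fact}
There is an infinite cardinal $\chi_0 < H_1$ such that $\K$ does not have the order property of length $\chi_0$.
\end{fact}

This combines two standard applications of Ehrenfeucht--Mostowski models that go back to \cite[\S4]{sh99}. The order property of all lengths below $H_1$ implies the order property of all lengths (see \cite[\S4]{vas16b}), and the latter fails in a stable $\LS(\K)$-tame AEC with a monster model \cite[4.13]{vas16b}.

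We fix such a $\chi_0$ for the rest of the paper. It takes the place of the unspecified cardinal $\chi_0 < H_1$ of \cite[4.10]{vas18}. All our statements remain true if it is increased.

\section{Saturation of long limit models}\label{key-sec}

The next theorem carries the hard direction of the spectrum theorem. The product in its statement is an ordinal product.

\begin{thm}\label{key-thm}
Let $\mu > \chi_0$, and assume that $\K$ is stable in $\mu$ and in unboundedly many cardinals below $\mu$. Then the union of any universal chain of length $\mu \cdot \lambda(\K)^+$ in $\K_\mu$ is a saturated model of size $\mu$.
\end{thm}

Note that $\lambda(\K) < \mu$, so the length has cardinality $\mu$, and such chains exist by Fact \ref{univ-fact}(1). We first deal with types over models of size $\LS(\K)$.

\begin{lem}\label{key-lem}
Let $N \in \K_\mu$ and let $\seq{N_\alpha : \alpha < \mu}$ be a universal chain of submodels of $N$, all of size $\mu$. Suppose that $p \in \gS(N)$ does not split over $N_0$, and that $a_\alpha \in N_{\alpha+1}$ realizes $p \rest N_\alpha$ for each $\alpha < \mu$. Then for every $B \lea N$ of size $\LS(\K)$, the set
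\[
S := \{\alpha < \mu : a_\alpha \text{ does not realize } p \rest B\}
\]
has size less than $\chi_0$.
\end{lem}
\begin{proof}
Let $\bb$ enumerate $B$, let $c$ realize $p$, and put $r := \gtp(c\bb/\emptyset)$. An element $a$ realizes $p \rest B$ exactly when $\gtp(a\bb/\emptyset) = r$.

Since $\|N\| = \|N_\alpha\|$, there is an automorphism $f_\alpha$ of $\sea$ that fixes $N_\alpha$ and maps $N$ into $N_{\alpha+1}$. Since $p$ does not split over $N_0$, we have $f_\alpha(p) = p \rest f_\alpha[N]$. Put $\bb_\alpha := f_\alpha(\bb)$.

Let $\alpha < \beta$ be in $S$. The map $f_\beta$ fixes $a_\alpha$, so
\[
\gtp(a_\alpha \bb_\beta / \emptyset) = \gtp(a_\alpha \bb / \emptyset) \neq r .
\]
On the other hand $f_\alpha[N] \lea N_\beta$, so $a_\beta$ realizes $p \rest f_\alpha[N] = f_\alpha(p)$. Thus $f_\alpha^{-1}(a_\beta)$ realizes $p$, and
\[
\gtp(a_\beta \bb_\alpha / \emptyset) = \gtp(f_\alpha^{-1}(a_\beta)\, \bb / \emptyset) = r .
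\]
If $|S| \ge \chi_0$, the first $\chi_0$ terms of $\seq{a_\alpha \bb_\alpha : \alpha \in S}$ therefore witness the order property of length $\chi_0$, against the choice of $\chi_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key-thm}]
Let $\seq{N_\alpha : \alpha < \mu \cdot \lambda(\K)^+}$ be the chain and let $N \in \K_\mu$ be its union. Let $A \lea N$ have size $\nu < \mu$ and let $p \in \gS(N)$. Since every type over $A$ extends to $N$, it suffices to realize $p \rest A$ in $N$. Enlarging $A$, we may assume that $\nu \ge \chi_0$ and that $\nu$ is a stability cardinal.

By Remark \ref{long-rmk}, there is $\gamma$ such that $p$ does not split over $N_\gamma$. The chain continues for at least $\mu$ steps after $\gamma$, so we may renumber and assume that $\gamma = 0$. For $\alpha < \mu$, choose $a_\alpha \in N_{\alpha+1}$ realizing $p \rest N_\alpha$.

There are at most $\nu$ types over $A$, and $\chi_0 \le \nu < \mu$. So some $q \in \gS(A)$ is realized by $a_\alpha$ for at least $\chi_0$ indices $\alpha$. If $q \neq p \rest A$, tameness gives $B \lea A$ of size $\LS(\K)$ with $q \rest B \neq p \rest B$. None of these $a_\alpha$ realizes $p \rest B$, which contradicts Lemma \ref{key-lem}. Hence $q = p \rest A$, and this type is realized in $N$.
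\end{proof}

\section{The stability spectrum}

We now compare stability, saturation and local character at a single cardinal.

\begin{thm}\label{equiv}
Let $\mu > \chi_0$, and assume that $\K$ is stable in unboundedly many cardinals below $\mu$. The following are equivalent:
\begin{enumerate}
\item\label{e1} $\K$ is stable in $\mu$.
\item\label{e2} $\K$ has a saturated model of size $\mu$.
\item\label{e3} $\cf{\mu} \in \ukappa(\K_\lambda)$ for some stability cardinal $\lambda \le \mu$.
\end{enumerate}
When they hold, $\cf{\mu} \in \ukappa(\K_\mu)$. The implications from (\ref{e2}) and from (\ref{e3}) to (\ref{e1}) do not need $\mu > \chi_0$.
\end{thm}

Besides Theorem \ref{key-thm}, the proof uses three elementary lemmas. The first is the argument of \cite[4.11, 4.12]{vas18}.

\begin{lem}\label{sat-lc}
Let $\mu > \lambda(\K)$ and suppose that there is a saturated model $N$ of size $\mu$. Then every universal chain $\seq{M_i : i < \cf{\mu}}$ whose union $M$ has size $\mu$ has local character.
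\end{lem}
\begin{proof}
Put $\delta := \cf{\mu}$. By Remark \ref{long-rmk} we may assume that $\delta < \mu$, and so $\sup_{i<\delta} \|M_i\| = \mu$.

We first show that $M \cong N$, by going back and forth. Call an embedding $g : P \to N$ \emph{small} if $\|P\| < \mu$ and $P \lea M_j$ for some $j < \delta$. An increasing union of fewer than $\delta$ small maps is small. By Fact \ref{univ-fact}(2), a small map has a small extension whose domain contains any given subset of any $M_i$ of size less than $\mu$.

To enlarge the range, let $g[P] \lea Q \lea N$ with $\|Q\| < \mu$, and extend $g$ to an automorphism $G$ of $\sea$. Choose $j$ with $P \lea M_j$ and $\|Q\| \le \|M_j\|$, and an automorphism $h$ that fixes $M_j$ and maps $G^{-1}[Q]$ into $M_{j+1}$. The restriction of $Gh^{-1}$ to $hG^{-1}[Q]$ is a small extension of $g$ with range $Q$. The same step, with $g$ empty and $G$ the identity, shows that small maps exist.

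Write $M = \bigcup_{i<\delta} X_i$ and $N = \bigcup_{i<\delta} Y_i$, where $X_i \subseteq M_i$ and $|X_i|, |Y_i| < \mu$. Putting $X_i$ into the domain and $Y_i$ into the range at step $i$ gives an isomorphism. So $M$ is saturated.

Now suppose that $p \in \gS(M)$ splits over every $M_i$, with witness $(P_i, f_i, B_i)$. All the models $B_i$ and $f_i[B_i]$ lie in one submodel of $M$ of size $\delta + \LS(\K) < \mu$. Let $a \in M$ realize the restriction of $p$ to that submodel, and choose $i$ with $a \in M_i$. Then $a = f_i(a)$ realizes both $p \rest f_i[B_i]$ and $f_i(p \rest B_i)$. These types are distinct, a contradiction.
\end{proof}

The second lemma moves local character to larger models; compare \cite[\S4]{vas16a}.

\begin{lem}\label{transfer}
Let $\lambda$ be a stability cardinal and let $\delta \in \ukappa(\K_\lambda)$. Then every universal chain $\seq{M_i : i < \delta}$ with $\|M_0\| \ge \lambda$ has local character.
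\end{lem}
\begin{proof}
By Remark \ref{long-rmk} we may assume that $\delta \le \lambda$. Suppose that a type $p$ over the union splits over every $M_i$, with witness $(P_i, f_i, B_i)$. By induction on $i < \delta$, choose $Q_i, R_i \in \K_\lambda$ such that:
\begin{enumerate}
\item $Q_i \lea M_i$ and $Q_i \cup B_i \subseteq R_i \lea P_i$.
\item For all $j < i$, $Q_i$ is universal over $Q_j$ and contains $(R_j \cup f_j[R_j]) \cap M_i$.
\end{enumerate}
By Remark \ref{univ-rmk}, the second condition is met by putting at most $\lambda$ suitable elements of $M_i$ into $Q_i$. Then $R_i$ exists because $Q_i \lea M_i \lea P_i$.

The model $Q := \bigcup_{i<\delta} Q_i$ contains every $R_j$ and $f_j[R_j]$. So for every $j$, the map $f_j \rest R_j$ shows that $p \rest Q$ splits over $Q_j$. This contradicts $\delta \in \ukappa(\K_\lambda)$.
\end{proof}

The third is a counting form of the weak uniqueness of nonsplitting extensions \cite[6.2]{gv06}.

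\begin{lem}\label{count}
If $\|M\|$ is a stability cardinal and $N$ is universal over $M$, then at most $\|M\|$ types in $\gS(N)$ do not split over $M$.
\end{lem}
\begin{proof}
By Remark \ref{univ-rmk}, choose $M' \lea N$ of size $\|M\|$ that is universal over $M$. As $|\gS(M')| \le \|M\|$, it suffices to show that two such types $p, q$ which agree on $M'$ are equal. Let $M \lea P \lea N$ with $\|P\| = \|M\|$, and let $f : P \to M'$ fix $M$. Then
\[
f(p \rest P) = p \rest f[P] = q \rest f[P] = f(q \rest P),
\]
so $p \rest P = q \rest P$. By tameness, $p = q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equiv}]
Put $\delta := \cf{\mu}$, and note that $\mu > \lambda(\K)$. If (\ref{e1}) holds, Theorem \ref{key-thm} gives (\ref{e2}). Lemma \ref{sat-lc} then gives $\delta \in \ukappa(\K_\mu)$, and hence (\ref{e3}).

Conversely, assume (\ref{e2}) or (\ref{e3}). In the second case we may assume that $\lambda < \mu$, since otherwise (\ref{e1}) already holds. Let $M \in \K_\mu$ and write $M = \bigcup_{i<\delta} X_i$ with $|X_i| < \mu$. By induction on $i < \delta$, choose a model $M_i$ such that:
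\begin{itemize}
\item $\|M_i\|$ is a stability cardinal below $\mu$, and is at least $\lambda$ in case (\ref{e3}).
\item $M_i$ contains $X_i$ and, for each $j < i$, a model of size $\|M_j\|$ that is universal over $M_j$.
\end{itemize}
This can be done because $i < \cf{\mu}$ and the stability cardinals are unbounded below $\mu$. We obtain a universal chain whose union $N$ contains $M$ and has size $\mu$. It has local character, by Lemma \ref{sat-lc} in case (\ref{e2}) and by Lemma \ref{transfer} in case (\ref{e3}). By Lemma \ref{count},
\[
|\gS(M)| \le |\gS(N)| \le \sum_{i<\delta} \|M_i\| \le \mu . \qedhere
\]
\end{proof}

It remains to find stability cardinals below $\mu$. As in \cite{vas18}, call $\mu$ \emph{almost $\lambda$-closed} if $\nu^\lambda \le \mu$ for all $\nu < \mu$. Let $\theta(\lambda)$ be the least cardinal from which on all cardinals are almost $\lambda$-closed, or $\infty$ if there is none. Under SCH we have $\nu^\lambda \le 2^\lambda + \nu^+$ \cite[5.22]{jech}, so $\theta(\lambda) \le 2^\lambda$. The first part of the next lemma is due to Grossberg and VanDieren \cite[6.4]{gv06}, and the second is \cite[4.16]{vas18}.

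\begin{lem}\label{arith}
Let $\lambda := \lambda(\K)$ and let $\mu$ be an infinite cardinal.
\begin{enumerate}
\item If $\mu^\lambda = \mu$, then $\K$ is stable in $\mu$.
\item If $\mu^\lambda > \mu$ and $\mu$ is almost $\lambda$-closed, then $\K$ is stable in unboundedly many cardinals below $\mu$.
\end{enumerate}
\end{lem}
\begin{proof} \
\begin{enumerate}
\item A model $M \in \K_\mu$ has at most $\mu$ submodels of size $\lambda$, so it has an extension in $\K_\mu$ that is universal over each of them. Repeating this $\lambda^+ \le \mu$ times gives an extension $N \in \K_\mu$ that is universal over each of its own submodels of size $\lambda$. By Fact \ref{split-fact} and Lemma \ref{count}, $|\gS(M)| \le |\gS(N)| \le \mu^\lambda \cdot \lambda = \mu$.
\item Let $2 \le \nu < \mu$ and put $\rho := \nu^\lambda$. Then $\nu \le \rho \le \mu$ and $\rho^\lambda = \rho$. So $\rho \neq \mu$, and $\rho$ is a stability cardinal by the first part. \qedhere
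\end{enumerate}
\end{proof}

Thus there are arbitrarily large stability cardinals $\lambda$. The classes $\ukappa(\K_\lambda)$ increase with $\lambda$ by Lemma \ref{transfer}, and all contain the regular cardinals above $\lambda(\K)$. They are therefore eventually constant, which justifies the following definition.

\begin{defin}
$\lambda'(\K)$ is the least stability cardinal $\lambda$ with $\ukappa(\K_\lambda) = \uchi(\K)$.
\end{defin}

We can now prove the spectrum theorem, stated with the global hypothesis included.

\begin{thm}\label{main}
Let $\K$ be a stable $\LS(\K)$-tame AEC with a monster model, and let $\chi_0 < H_1$ be as in Fact \ref{op-fact}. Let $\mu \ge \lambda'(\K) + \chi_0^+$. Assume that $\K$ is stable in unboundedly many cardinals below $\mu$, or that $\mu$ is almost $\lambda(\K)$-closed. Then
\[
\K \text{ is stable in } \mu \iff \cf{\mu} \in \uchi(\K).
\]
In particular the equivalence holds for all $\mu \ge \lambda'(\K) + \chi_0^+ + \theta(\lambda(\K))$, and under SCH for all $\mu \ge \lambda'(\K) + \chi_0^+ + 2^{\lambda(\K)}$.
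\end{thm}
\begin{proof}
Since $\mu \ge \lambda'(\K)$, condition (\ref{e3}) of Theorem \ref{equiv} says exactly that $\cf{\mu} \in \uchi(\K)$. This settles the case where $\K$ is stable in unboundedly many cardinals below $\mu$.

In the remaining case $\mu^{\lambda(\K)} = \mu$ by Lemma \ref{arith}(2), and both sides are true. The left side holds by Lemma \ref{arith}(1). The right side holds by Remark \ref{long-rmk}, because $\cf{\mu} > \lambda(\K)$ by K\"onig's theorem.
\end{proof}

The characterization of superstability \cite[4.24]{vas18} follows in ZFC.

\begin{cor}\label{tail}
The following are equivalent:
\begin{enumerate}
\item\label{t1} $\uchi(\K)$, or equivalently $\ukappa(\K_{\lambda'(\K)})$, contains every regular cardinal.
\item\label{t2} $\K$ is stable in every $\mu \ge \lambda'(\K)$.
\item\label{t3} $\K$ is stable in all sufficiently large cardinals.
\end{enumerate}
\end{cor}
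\begin{proof}
Assuming (\ref{t1}), we get (\ref{t2}) by induction on $\mu$, using the implication from (\ref{e3}) to (\ref{e1}) in Theorem \ref{equiv} when $\mu > \lambda'(\K)$. Clearly (\ref{t2}) implies (\ref{t3}). Assume (\ref{t3}), and choose $\aleph_\alpha \ge \chi_0$ from which on $\K$ is stable. For regular $\delta$, Theorem \ref{equiv} applied to $\mu := \aleph_{\alpha + \delta}$ gives $\delta = \cf{\mu} \in \uchi(\K)$.
\end{proof}

\section{The saturation spectrum}

Theorem \ref{equiv} also determines the large cardinals in which there is a saturated model. This recovers \cite[5.8]{vas18}.

\begin{cor}\label{sat-spec}
Let $\mu > \chi_0 + \theta(\lambda(\K))$. Then $\K$ has a saturated model of size $\mu$ if and only if $\mu = \mu^{<\mu}$ or $\K$ is stable in $\mu$.
\end{cor}
\begin{proof}
Put $\lambda := \lambda(\K)$. The cardinal $\mu$ is almost $\lambda$-closed, so $\lambda < 2^\lambda \le \mu$. Hence $\mu = \mu^{<\mu}$ implies stability in $\mu$ by Lemma \ref{arith}(1). It is therefore enough to show that a saturated model of size $\mu$ exists exactly when $\K$ is stable in $\mu$.

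Suppose that there is such a model. By Lemma \ref{arith}, $\K$ is stable in $\mu$ or in unboundedly many cardinals below $\mu$. In the second case Theorem \ref{equiv} gives stability in $\mu$ as well.

Suppose that $\K$ is stable in $\mu$. If $\mu$ is regular, the union of a universal chain of length $\mu$ in $\K_\mu$ is saturated, since each smaller submodel lies in a member of the chain. If $\mu$ is singular, then $\nu^\lambda \le \nu^+ < \mu$ for every infinite $\nu \in [\theta(\lambda), \mu)$. Each such $\nu^\lambda$ is a stability cardinal by Lemma \ref{arith}(1), so Theorem \ref{key-thm} applies.
\end{proof}

\begin{thebibliography}{BKV06}

\bibitem[Bal09]{bal09}
J.~T. Baldwin, \emph{Categoricity}, University Lecture Series, vol.~50, American Mathematical Society, 2009.

\bibitem[BKV06]{bkv06}
J.~T. Baldwin, D.~Kueker, and M.~VanDieren, \emph{Upward stability transfer for tame abstract elementary classes}, Notre Dame Journal of Formal Logic \textbf{47} (2006), 291--298.

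\bibitem[BV17]{bv17}
W.~Boney and S.~Vasey, \emph{Chains of saturated models in AECs}, Archive for Mathematical Logic \textbf{56} (2017). arXiv:1503.08781.

\bibitem[GV06]{gv06}
R.~Grossberg and M.~VanDieren, \emph{Galois-stability for tame abstract elementary classes}, Journal of Mathematical Logic \textbf{6} (2006), 25--49.

\bibitem[GV17]{gv17}
R.~Grossberg and S.~Vasey, \emph{Equivalent definitions of superstability in tame abstract elementary classes}, Journal of Symbolic Logic \textbf{82} (2017), 1387--1408.

\bibitem[Har75]{har75}
V.~Harnik, \emph{On the existence of saturated models of stable theories}, Proceedings of the American Mathematical Society \textbf{52} (1975), 361--367.

\bibitem[Jec03]{jech}
T.~Jech, \emph{Set theory}, third edition, Springer, 2003.

\bibitem[Leu21]{leu}
S.~Leung, \emph{Stability results assuming tameness, monster model and continuity of nonsplitting}, arXiv:2112.01572.

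\bibitem[She99]{sh99}
S.~Shelah, \emph{Categoricity for abstract classes with amalgamation}, Annals of Pure and Applied Logic \textbf{98} (1999), 261--294.

\bibitem[She09]{sh09}
S.~Shelah, \emph{Classification theory for abstract elementary classes}, vols.~1 and~2, College Publications, 2009.

\bibitem[Van15]{van15}
M.~VanDieren, \emph{Superstability in tame abstract elementary classes}, preprint, arXiv:1502.04144.

\bibitem[Vas16a]{vas16a}
S.~Vasey, \emph{Forking and superstability in tame AECs}, Journal of Symbolic Logic \textbf{81} (2016), 357--383.

\bibitem[Vas16b]{vas16b}
S.~Vasey, \emph{Infinitary stability theory}, Archive for Mathematical Logic \textbf{55} (2016). arXiv:1412.3313.

\bibitem[Vas18]{vas18}
S.~Vasey, \emph{Toward a stability theory of tame abstract elementary classes}, Journal of Mathematical Logic \textbf{18} (2018), 1850009. arXiv:1609.03252.

\end{thebibliography}

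\end{document}
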